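\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{pea}{Partial Exchangeability Assumption (PEA)}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathrm{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\TG}{\mathcal{T}_{\mathcal{G}}}
\newcommand{\tauh}{\hat{\tau}}
\newcommand{\taut}{\tilde{\tau}}

\title{Optimality of block-averaged Kendall correlation matrices\\ by random relabeling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When variables form clusters with exchangeable dependence, their Kendall correlation matrix is constant on blocks. Perreault, Duchesne and Ne\v{s}lehov\'a showed that the block-constant matrix nearest to the sample matrix in Mahalanobis distance is obtained by plain averaging over blocks. We prove this theorem by shuffling the labels within each cluster at random. The shuffle preserves the distance to every block-constant matrix, and its expectation is the block average. The theorem then reduces to the fact that the mean of a random vector minimizes its mean squared distance to a point. The same shuffle gives the limiting distribution of the averaged estimator and its variance reduction, which holds at every sample size.
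\end{abstract}

\section{Introduction}

The dependence among $d$ variables is often described by $d(d-1)/2$ pairwise correlations, whose sample versions are noisy when $d$ is large. If the variables fall into groups that behave alike, such as stocks from the same sector, a natural remedy is to average the sample correlations over the corresponding blocks \cite{EK}. The coefficients being averaged are themselves correlated, however, so it is not evident that equal weights are the right ones.

Perreault, Duchesne and Ne\v{s}lehov\'a \cite{PDN} settled this question for Kendall's tau. Their main result, Theorem~1 in that paper, says that under partial exchangeability the block average minimizes the Mahalanobis loss based on the exact covariance matrix $\Sigma$ of the sample coefficients. Their Theorem~2 gives the resulting gain in asymptotic variance. The proof starts from an explicit formula for $\Sigma$ and classifies its entries by how two pairs of indices overlap. It transfers this pattern to $\Sigma^{-1}$ with the Cayley--Hamilton theorem and a count by cases, and then simplifies the normal equations; see Propositions A1--A2 and Lemmas B1--B4 in \cite{PDN}. Later work on testing \cite{PND} and on fast estimation \cite{SD} cites the theorem from there.

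Another route is available from the theory of linear models. Kruskal \cite{Kr} showed that ordinary and generalized least squares agree exactly when the mean space is stable under $\Sigma$. Gehrmann and Lauritzen \cite[Corollary~1]{GL} verified this condition, through equitable graph partitions, for Gaussian models invariant under a permutation group. Theirs is the closest general result known to us. Applied to permutations of pairs of variables, it yields the theorem of \cite{PDN} once the symmetry of $\Sigma$ is established. One can shorten that route by deducing stability directly from the symmetry, but it still passes through Kruskal's criterion.

The proof given here works with the loss itself. Let $Z$ be the vector $\tauh$ of sample coefficients after a random shuffle of the labels within clusters, and let $\taut$ be the block average. Then, for every block-constant $t$,
\[
\|\tauh-t\|^2=\E_\Pi\|Z-t\|^2=\E_\Pi\|Z-\taut\|^2+\|\taut-t\|^2 ,
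\]
where the norm is the Mahalanobis norm and $\E_\Pi$ averages over the shuffle. The minimizer can be read off from the last term. No formula for $\Sigma$, counting argument, normal equation or criterion for equality of least squares estimators is needed.

The tools are classical, and our contribution is only this short derivation. Averaging over a group is the Reynolds operator, which Shah and Chandrasekaran \cite{SC} use as a Euclidean projection for covariance matrices. Its variance-reducing effect is developed in general by Chen, Dobriban and Lee \cite{CDL}. For Pearson correlations, Archakov and Hansen \cite{AH} use the fact that within-block permutations commute with the asymptotic covariance matrix.

Section~\ref{sec:pea} sets up the model and records three properties of the shuffle. Section~\ref{sec:est} states the two theorems, and Section~\ref{sec:conc} comments on their scope. Complete proofs are in the Appendix.

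\section{Partial exchangeability and relabeling}\label{sec:pea}

Let $X=(X_1,\dots,X_d)$, $d\ge2$, have continuous margins $F_1,\dots,F_d$, and put $U_i=F_i(X_i)$. Fix a partition $\G=\{\G_1,\dots,\G_K\}$ of $\{1,\dots,d\}$ into clusters. Let $H$ be the set of permutations that map each cluster onto itself. The model of \cite{PDN} is the following.

\begin{pea}
For every $\pi\in H$, the vectors $(U_{\pi(1)},\dots,U_{\pi(d)})$ and $(U_1,\dots,U_d)$ have the same distribution.
\end{pea}

We store the off-diagonal entries of a symmetric $d\times d$ matrix in a vector of length $p=d(d-1)/2$, indexed by the unordered pairs $r=\{i,j\}$ with $i\ne j$. If $i\in\G_k$ and $j\in\G_m$, possibly with $k=m$, the \emph{block} of $r$ consists of all pairs with one member in $\G_k$ and the other in $\G_m$. Denote the distinct blocks by $\mathcal{B}_1,\dots,\mathcal{B}_L$, and let $\TG\subseteq\mathbb{R}^p$ be the space of vectors that are constant on each block.

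Let $B$ be the $p\times L$ matrix with entries $B_{r\ell}=\mathbf{1}(r\in\mathcal{B}_\ell)$, and set $\Gamma=BB^+$, where $B^+$ is the Moore--Penrose inverse. Since $B^\top B$ is diagonal with entries $|\mathcal{B}_\ell|$, the matrix $\Gamma=B(B^\top B)^{-1}B^\top$ is symmetric and idempotent, and
\begin{equation}\label{eq:avg}
(\Gamma x)_r=\frac{1}{|\mathcal{B}_\ell|}\sum_{s\in\mathcal{B}_\ell}x_s ,\qquad r\in\mathcal{B}_\ell .
\end{equation}

Given $n\ge2$ independent copies $(X_{\nu1},\dots,X_{\nu d})$ of $X$, the sample Kendall coefficients are
\begin{equation}\label{eq:kendall}
\tauh_{\{i,j\}}=\binom{n}{2}^{-1}\sum_{\nu<\eta}\operatorname{sign}\{(X_{\nu i}-X_{\eta i})(X_{\nu j}-X_{\eta j})\}.
\end{equation}
The mean $\tau$ of $\tauh$ is the vectorized Kendall correlation matrix $\mathrm{T}$ of $X$. We write $\Sigma$ for the covariance matrix of $\tauh$.

A relabeling $\pi\in H$ sends the pair $r=\{i,j\}$ to $\pi(r)=\{\pi(i),\pi(j)\}$. Let $P_\pi$ be the $p\times p$ permutation matrix defined by $(P_\pi x)_r=x_{\pi(r)}$. Finally, let $\Pi$ be uniform on $H$, and let $\E_\Pi$ denote expectation over $\Pi$ with the data held fixed.

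\begin{lemma}\label{lem}
Relabeling has the following properties.
\begin{itemize}
\item[(a)] $P_\pi t=t$ for all $\pi\in H$ and $t\in\TG$.
\item[(b)] $\E_\Pi P_\Pi=\Gamma$.
\item[(c)] Under the PEA, $P_\pi\Sigma=\Sigma P_\pi$ and $P_\pi\tau=\tau$ for all $\pi\in H$.
\end{itemize}
\end{lemma}

\section{Improved estimation of $\mathrm{T}$}\label{sec:est}

The estimator of interest is the block average $\taut=\Gamma\tauh$. When $\Sigma$ is invertible, define the Mahalanobis norm and loss by
\[
\|x\|^2=x^\top\Sigma^{-1}x,\qquad \mathcal{L}(t)=\|\tauh-t\|^2 .
\]
The first result is Theorem~1 of \cite{PDN}, together with the exact excess loss of any competitor.

\begin{theorem}\label{thm:main}
Let the PEA hold and let $\Sigma$ be invertible, so that $\mathcal{L}$ is defined. Then
\begin{equation}\label{eq:pyth}
\mathcal{L}(t)=\mathcal{L}(\taut)+\|\taut-t\|^2\qquad\text{for all } t\in\TG .
\end{equation}
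In particular, $\taut=BB^+\tauh$, whose entries are the block averages of $\tauh$, is the unique minimizer of $\mathcal{L}$ over $\TG$.
\end{theorem}

The entries of $\taut$ lie in $[-1,1]$, so the conclusion is unchanged if $t$ is restricted to $[-1,1]^p$.

\begin{example}
Take $d=3$ and $\G=\{\{1,2\},\{3\}\}$. List the pairs as $\{1,2\},\{1,3\},\{2,3\}$ and write $\tauh=(a,b,c)$. The only nontrivial relabeling swaps variables $1$ and $2$ and produces $(a,c,b)$. Every point of $\TG$ has the form $(u,v,v)$ and is equally far from these two vectors in Mahalanobis distance. Among all points equidistant from two given points, the nearest to them is their midpoint. Here the midpoint is $(a,(b+c)/2,(b+c)/2)=\taut$. The general proof replaces the midpoint by the mean of all relabeled copies.
\end{example}

\begin{remark}
The proof of \eqref{eq:pyth} applies to any vector in place of $\tauh$, and to any symmetric nonnegative definite matrix in place of $\Sigma^{-1}$ that commutes with every $P_\pi$. It therefore covers the inverses of the positive definite matrices in the class $\mathcal{S}_\G$ used in \cite{PDN,PND}. Indeed, the $(r,s)$ entry of a matrix in that class depends only on the blocks of $r$ and $s$ and on the clusters of their common indices, and relabeling changes neither. The proof also covers $\Sigma^+$ when $\Sigma$ is singular, although the minimizer may then fail to be unique.
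\end{remark}

For the large-sample statement we use Hoeffding's theorem \cite{Ho} for $U$-statistics with square-integrable kernels. Applied to \eqref{eq:kendall}, it says that as $n\to\infty$,
\begin{equation}\label{eq:clt}
n\Sigma\to\Sigma_\infty\qquad\text{and}\qquad\sqrt n\,(\tauh-\tau)\rightsquigarrow\mathcal{N}(0,\Sigma_\infty)
\end{equation}
for some nonnegative definite matrix $\Sigma_\infty$, where $\rightsquigarrow$ is convergence in law. Parts (i) and (ii) below are Theorem~2 of \cite{PDN}, and part (iii) is its finite-sample counterpart. No invertibility is assumed.

\begin{theorem}\label{thm:var}
Let the PEA hold.
\begin{itemize}
\item[(i)] $\sqrt n\,(\taut-\tau)\rightsquigarrow\mathcal{N}(0,\Gamma\Sigma_\infty)$ as $n\to\infty$.
\item[(ii)] $\Sigma_\infty-\Gamma\Sigma_\infty$ is nonnegative definite.
\item[(iii)] For every $n\ge2$, $\taut$ has mean $\tau$ and covariance matrix $\Gamma\Sigma$, and $\Sigma-\Gamma\Sigma$ is nonnegative definite.
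\end{itemize}
\end{theorem}

\section{Conclusion}\label{sec:conc}

Block averaging is optimal because it is the mean of a random relabeling that leaves the loss unchanged. Little else about the model enters the argument. For instance, Theorem~\ref{thm:main} holds with the same proof for Spearman's rho, since Lemma~\ref{lem}(c) only requires that one symmetric rank statistic be applied to every pair of variables.

Both theorems also hold if $H$ is any group of permutations preserving the law of $(U_1,\dots,U_d)$ and the blocks are its orbits on pairs. The only step to recheck is that $\Pi(r)$ is uniform on the orbit of $r$. This is so because the permutations sending $r$ to a given pair in its orbit form a coset of the stabilizer of $r$. Hierarchical models in which whole subclusters may be interchanged are thus included.

\appendix
\section{Proofs}

\subsection{Proof from Section~\ref{sec:pea}}

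\begin{proof}[Proof of Lemma~\ref{lem}]
(a) The pairs $r$ and $\pi(r)$ lie in the same block.

(b) The permutation $\Pi$ shuffles the clusters uniformly and independently. Thus $\Pi(r)$ consists of one uniform draw from each of two clusters, or of two draws without replacement from a single cluster. In either case it is uniform on the block of $r$. By \eqref{eq:avg}, $\E_\Pi\, x_{\Pi(r)}=(\Gamma x)_r$ for all $x$ and $r$.

(c) For each $i$, the values $U_{\nu i}=F_i(X_{\nu i})$, $\nu=1,\dots,n$, are almost surely distinct, and so are ordered like the $X_{\nu i}$. Hence \eqref{eq:kendall} may be computed from the array $(U_{\nu i})$. The same formula applied to the array $(U_{\nu\pi(i)})$ gives $P_\pi\tauh$. By the PEA and the independence of the observations, the two arrays have the same law, and therefore so do $\tauh$ and $P_\pi\tauh$. Equating means and covariances gives $P_\pi\tau=\tau$ and $P_\pi\Sigma P_\pi^\top=\Sigma$. The latter is the asserted commutation, since $P_\pi^\top=P_\pi^{-1}$.
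\end{proof}

\subsection{Proofs from Section~\ref{sec:est}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem}(c), each orthogonal matrix $P_\pi$ commutes with $\Sigma^{-1}$, so it preserves $\|\cdot\|$. Put $Z=P_\Pi\tauh$. By (b), $\E_\Pi Z=\taut$. By (a), $Z-t=P_\Pi(\tauh-t)$ for $t\in\TG$. Hence
\[
\mathcal{L}(t)=\E_\Pi\|Z-t\|^2=\E_\Pi\|Z-\taut\|^2+\|\taut-t\|^2 ,
\]
where the cross term vanishes because $Z-\taut$ has mean zero. Taking $t=\taut\in\TG$ shows that the first term on the right equals $\mathcal{L}(\taut)$. This is \eqref{eq:pyth}, and its last term is positive unless $t=\taut$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:var}]
Averaging Lemma~\ref{lem}(c) over $\pi\in H$ and using (b) gives $\Gamma\tau=\tau$ and $\Gamma\Sigma=\Sigma\Gamma$. By \eqref{eq:clt}, $\Gamma$ also commutes with $\Sigma_\infty$. As $\Gamma$ is symmetric and idempotent, both $S=\Sigma$ and $S=\Sigma_\infty$ satisfy
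\[
\Gamma S\Gamma^\top=\Gamma S,\qquad S-\Gamma S=(I-\Gamma)S(I-\Gamma)^\top .
\]
The last matrix is nonnegative definite because $S$ is. All three claims now follow from $\taut-\tau=\Gamma(\tauh-\tau)$ and \eqref{eq:clt}.
\end{proof}

\end{document}
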